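\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}

\begin{document}

\title{A short proof of the $H^2$ extension of the cubic matrix Szeg\H{o} flow via a trace argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gu, Li and Ma that the flow of the cubic matrix Szeg\H{o} equation extends continuously to $H^2(\T;\C^{m\times n})$, conserving the mass and, when it is finite, the Hamiltonian. Conservation of mass follows from a resolvent inequality and a telescoping sum of traces. The domain problem for unbounded Hankel operators is settled by Smirnov's theorem. Neither scattering theory nor a classification of invariant subspaces is used. The argument also simplifies the scalar proof of G\'erard and Pushnitski.
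\end{abstract}

\section{Introduction}

Fix positive integers $m,n$. Put $L^p_{m\times n}=L^p(\T;\C^{m\times n})$, and let $H^p_{m\times n}$ be the corresponding Hardy space. The cubic matrix Szeg\H{o} equation is
\begin{equation}\label{szego}
i\partial_tU=\PP(UU^*U),\qquad U(t,z)\in\C^{m\times n},\quad (t,z)\in\R\times\T,
\end{equation}
where $\PP$ removes the negative Fourier modes. With $\lambda$ the normalized Lebesgue measure on $\T$, its Hamiltonian is
\[
E(U)=\frac14\int_\T\tr\bigl((UU^*)^2\bigr)\,d\lambda=\frac14\|UU^*\|_{L^2}^2\in[0,\infty].
\]

The scalar equation is due to G\'erard and Grellier, who found its Lax pair \cite{GG10} and an explicit formula for its solutions \cite{GG15}. G\'erard and Pushnitski \cite{GP23} used that formula to extend the scalar flow to $H^2$.

Sun \cite{Sun} obtained Lax pairs and an explicit formula in the matrix case. Let $\mathcal H^s_+$ be the intersection of $H^2_{m\times n}$ with the Sobolev space of order $s$, and call a datum \emph{regular} if it lies in $\mathcal H^s_+$ for some $s>1/2$. Such a datum generates a unique solution in $C^1(\R;\mathcal H^s_+)$ \cite[Proposition 1.2]{Sun}. This defines the flow $\W(t)$ on regular data. Gu, Li and Ma proved the following theorem \cite[Theorem 1.1 and Remark 1.3]{GLM}, and our purpose is to give it a simpler proof.

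\begin{theorem}[Main Result]\label{main}
The maps $\W(t)$, $t\in\R$, extend to $H^2_{m\times n}$ in such a way that, for every $U\in H^2_{m\times n}$:
\newline(i) $\|\W(t)U\|_{H^2}=\|U\|_{H^2}$;
\newline(ii) $\W(t)U_k\to\W(t)U$ in $H^2_{m\times n}$ whenever $U_k\to U$ in $H^2_{m\times n}$;
\newline(iii) $t\mapsto\W(t)U$ is continuous from $\R$ to $H^2_{m\times n}$;
\newline(iv) if $UU^*\in L^2_{m\times m}$, then $(\W(t)U)(\W(t)U)^*\in L^2_{m\times m}$ and $E(\W(t)U)=E(U)$.
\end{theorem}

\begin{remark}
The proof also gives joint continuity in $(t,U)$ and the group law $\W(t+t')=\W(t)\W(t')$.
\end{remark}

We keep the strategy of \cite{GP23,GLM}. The explicit formula defines the extension, and continuity follows from weak continuity and conservation of the norm. The norm is conserved exactly when $U$ lies in the pure part of a certain isometry $\Omega$. (See \cite{GL} for a general form of this principle.) The observation that $\Omega$ is a trace class perturbation of a shift also comes from \cite{GP23,GLM}. We replace the three substantial steps.

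\emph{The pure part.} In \cite{GP23,GLM}, the Kato--Rosenblum theorem and a count of spectral multiplicities show that the unitary part of $\Omega$ is singular. The F.~and M.~Riesz theorem is then applied to an anti-linear intertwining relation, which in the matrix case involves a second isometry. We show instead, by summing diagonal entries, that a bounded operator $Y\ge0$ with $\Omega Y\Omega^*\ge Y$ must satisfy $\Omega Y\Omega^*=Y$. One choice of $Y$, built from a resolvent, finishes the proof.

\emph{Domains.} The density of polynomials in the domain of an unbounded Hankel operator is deduced in \cite{GP23,GLM} from the description of the invariant subspaces of $S\oplus S^*$ \cite{Timotin,GuLuo}. We obtain it by applying Smirnov's theorem to the identity $g^*(U^*f)=(Ug)^*f$. A textbook criterion then gives continuity with respect to the symbol.

\emph{The Hamiltonian.} In place of the resolvent functional and the auxiliary conservation laws of \cite{GLM}, we use the familiar combination of Fatou's lemma and time reversibility.

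The closest relative of our trace argument that we know is the recent dimension estimate of G\'erard and Pushnitski \cite[Theorem 2.2]{GP26}. They too pass to resolvents, compress a commutation relation to the unitary subspace of an isometry, and take a trace. Their hypothesis on the Lax operator $A$ is $\Omega^*A\Omega-A\ge aI-K$, with $a>0$ and $K$ of trace class. It fails here, because $\Omega^*A\Omega-A$ has finite rank.

Section~\ref{framework} states three auxiliary theorems, and Section~\ref{mainproof} deduces Theorem~\ref{main} from them. Those on Hankel operators and on the pure part are proved in Sections~\ref{hankelproof} and~\ref{pureproof}. The appendix contains a short derivation of the remaining one, Sun's formula. Thus the only fact about \eqref{szego} taken from the literature is the existence and uniqueness of the regular flow that is to be extended.

\section{Operator-theoretic framework}\label{framework}

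\subsection{Hardy spaces and classical tools}

Matrices carry the Hilbert--Schmidt norm $|\cdot|$. Functions carry the inner product $\langle f,g\rangle=\int_\T\tr(fg^*)\,d\lambda$ and its norm $\|\cdot\|$. Set
\[
X=H^2_{m\times n},\qquad X_-=\{g:g^*\in H^2_{n\times n}\}.
\]
The projection $\PP$ keeps the Fourier modes $j\ge0$, and $\PP_-$ keeps the modes $j\le0$. Note that both keep the constant term. On $L^1$ they act in the sense of distributions. On $X$ we have the shift $Sf=zf$ and the projection onto constants $\Delta=I-SS^*$, so that $\widehat f(j)=\Delta S^{*j}f$.

Besides basic Hilbert space operator theory, we use two classical facts.
\begin{itemize}
\item[(F1)] (Smirnov; see \cite[Theorem 2.11]{Duren}.) If $h\in H^p$ for some $p>0$ and the boundary function of $h$ is integrable, then $h\in H^1$. In particular $\int_\T h\,d\lambda=h(0)$.
\item[(F2)] (\cite[Theorems VIII.25(a) and VIII.20(b)]{RS}.) Suppose that self-adjoint operators $D_k$, $D$ have a common core on which $D_kv\to Dv$. Then $\varphi(D_k)\to\varphi(D)$ strongly for every bounded continuous function $\varphi$ on $\R$.
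\end{itemize}

\subsection{Unbounded Hankel operators and their products}

For $U\in X$, define linear operators $G_U$ from $X$ to $X_-$ and $\Gamma_U$ from $X_-$ to $X$ by
\[
G_Uf=\PP_-(U^*f),\qquad \Gamma_Ug=\PP(Ug).
\]
Each is taken on its maximal domain, the set where the right side belongs to $L^2$. These domains contain the trigonometric polynomials of $X$ and $X_-$ respectively. Put
\[
A_U=\Gamma_UG_U,\qquad B_U=A_{S^*U}.
\]
These are the operators $H^{(r)}_UH^{(l)}_U$ and $K^{(r)}_UK^{(l)}_U$ of \cite{Sun,GLM}. We drop the subscript when $U$ is understood.

\begin{theorem}[Proof in Section \ref{hankelproof}]\label{hankel}
Let $U\in X$.
\newline(i) $G_U$ is closed and $G_U^*=\Gamma_U$. Hence $A_U$ is the nonnegative self-adjoint operator with quadratic form $\|G_Uf\|^2$, $f\in\Dom G_U$.
\newline(ii) If $U_k\to U$ in $X$ and $t_k\to t$, then $e^{it_kA_{U_k}}\to e^{itA_U}$ strongly.
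\end{theorem}

Define $L:\C^{n\times n}\to X$ by $Lc=Uc$. Then $L^*f=\int_\T U^*f\,d\lambda$, and $F=LL^*$ is a nonnegative operator of finite rank on $X$. The function $G_Uf$ consists of the modes $j\le0$ of $U^*f$, while $G_{S^*U}f=G_USf$ is $z$ times the sum of its modes $j\le-1$. So $G_U$ and $G_{S^*U}=G_US$ have the same domain, and on it
\[
\|G_USf\|^2=\|G_Uf\|^2-|L^*f|^2 .
\]
The forms of $A$ and $B$ thus differ by the bounded form of $F$. Consequently $\Dom B=\Dom A$ and
\begin{equation}\label{AB}
B=A-F,\qquad \langle Bf,f\rangle=\|GSf\|^2\quad(f\in\Dom B).
\end{equation}

\subsection{The explicit formula}

For $U\in X$ and $t\in\R$, define an isometry of $X$ and a sequence of matrices by
\begin{equation}\label{omega}
\Omega=e^{itA_U}Se^{-itB_U},\qquad
w_j(t,U)=\Delta e^{-itA_U}\Omega^{*j}U\quad(j\ge0).
\end{equation}
The next statement is Sun's formula \cite[Theorem 1.6]{Sun}.

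\begin{theorem}[Proof in Appendix \ref{appendix}]\label{formula}
If $U$ is regular, then
\begin{equation}\label{flow}
\W(t)U=\sum_{j\ge0}w_j(t,U)z^j.
\end{equation}
\end{theorem}

For general $U\in X$ we take \eqref{flow} as the definition of $\W(t)U$. The series converges in $X$ by \eqref{mass} below.

\subsection{The pure part of the isometry \texorpdfstring{$\Omega$}{Omega}}

The orthogonal projections $\Omega^j\Omega^{*j}$ decrease, so they converge strongly to an orthogonal projection $Q$. Its kernel is called the pure part of $\Omega$. From the definition, and from $\Omega^*\Omega=I$,
\begin{equation}\label{Q}
\Omega Q\Omega^*=Q,\qquad \Omega Q=Q\Omega .
\end{equation}

\begin{theorem}[Proof in Section \ref{pureproof}]\label{pure}
For all $U\in X$ and $t\in\R$, we have $QU=0$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{mainproof}

\subsection{Proof of Theorem \ref{main}(i)}

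For $f\in X$,
\[
\|\Omega^*f\|^2=\|S^*e^{-itA}f\|^2=\|f\|^2-|\Delta e^{-itA}f|^2 .
\]
Take $f=\Omega^{*j}U$ and sum over $j$. This gives
\begin{equation}\label{mass}
\sum_{j\ge0}|w_j(t,U)|^2=\|U\|^2-\lim_{j\to\infty}\|\Omega^{*j}U\|^2=\|U\|^2-\|QU\|^2 .
\end{equation}
Part (i) now follows from Theorem~\ref{pure}.

\subsection{Proof of Theorem \ref{main}(ii) and (iii)}

Let $U_k\to U$ in $X$ and $t_k\to t$. Apply Theorem~\ref{hankel}(ii) to $U_k$ and to $S^*U_k$. Products of strongly convergent contractions converge strongly, so $w_j(t_k,U_k)\to w_j(t,U)$ for every $j$. By (i), also $\|\W(t_k)U_k\|\to\|\W(t)U\|$. Hence $\W(t_k)U_k$ converges to $\W(t)U$ weakly and with convergence of norms, and therefore strongly. This proves (ii) and (iii).

The group law holds on regular data by uniqueness. It extends to $X$ by (ii) and density.

\subsection{Proof of Theorem \ref{main}(iv)}

Along a regular solution $\partial_tU\in X$, and so
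\[
\frac{d}{dt}E(U)=\operatorname{Re}\langle UU^*U,\partial_tU\rangle=\operatorname{Re}\langle i\partial_tU,\partial_tU\rangle=0 .
\]
Now let $U\in X$ with $E(U)<\infty$. Since $|U|^4\le m\tr((UU^*)^2)$, we have $U\in L^4_{m\times n}$. The Fej\'er means $U_k$ of $U$ are regular and converge to $U$ in $L^4$, so $E(U_k)\to E(U)$. By (ii), $\W(t)U_k\to\W(t)U$ almost everywhere along a subsequence. Fatou's lemma gives
\[
E(\W(t)U)\le\lim_kE(\W(t)U_k)=\lim_kE(U_k)=E(U).
\]
In particular $\W(t)U$ has finite energy. The same inequality, for the datum $\W(t)U$ and the time $-t$, reads $E(U)\le E(\W(t)U)$. This proves (iv).

\section{Proof of the properties of the Hankel operators}\label{hankelproof}

\begin{proof}[Proof of Theorem \ref{hankel}(i)]
Let $f\in\Dom G$ and $g\in\Dom\Gamma$. The integrable functions
\[
a=U^*f-Gf,\qquad b=(Ug-\Gamma g)^*
\]
have only positive Fourier modes, so their entries lie in $zH^1$. The pointwise identity $g^*(U^*f)=(Ug)^*f$ yields
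\[
\tr\bigl(g^*(Gf)-(\Gamma g)^*f\bigr)=\tr(bf-g^*a).
\]
The left side is integrable. The entries of $f$ and $g^*$ lie in $H^2$, so the right side belongs to $zH^{2/3}$ by H\"older's inequality. By (F1) its integral is zero, that is,
\[
\langle Gf,g\rangle=\langle f,\Gamma g\rangle .
\]
In other words, the operator
\[
D_U=\begin{pmatrix}0&\Gamma\\ G&0\end{pmatrix},\qquad \Dom D_U=\Dom G\oplus\Dom\Gamma\subset X\oplus X_-,
\]
is symmetric.

Let $\mathcal P\subset X\oplus X_-$ consist of the pairs of trigonometric polynomials, and let $D^0$ be the restriction of $D_U$ to $\mathcal P$. For $(p,q)\in\mathcal P$ and any $(f,g)\in X\oplus X_-$,
\[
\langle D^0(p,q),(f,g)\rangle=\int_\T\Bigl(\tr\bigl(p(Ug)^*\bigr)+\tr\bigl(q(U^*f)^*\bigr)\Bigr)d\lambda .
\]
Since the domains of $G$ and $\Gamma$ are maximal, this says that $(D^0)^*=D_U$. In particular $D_U$ is closed, and by symmetry
\[
D_U\subset D_U^*=\overline{D^0}\subset D_U .
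\]
So $D_U$ is self-adjoint, with core $\mathcal P$. Its self-adjointness means that $G^*=\Gamma$ and $\Gamma^*=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel}(ii)]
Elements $v\in\mathcal P$ are bounded functions, so $D_{U_k}v\to D_Uv$. Moreover $D_U^2=A_U\oplus G_U\Gamma_U$. Thus (F2), with $\varphi(y)=e^{ity^2}$, shows that $e^{itA_{U_k}}\to e^{itA_U}$ strongly. For a polynomial $p\in X$, the inequality $|e^{iy}-1|^2\le2|y|$ and the spectral theorem give
\[
\|(e^{it_kA_{U_k}}-e^{itA_{U_k}})p\|^2\le2|t_k-t|\,\|G_{U_k}p\|^2\to0 .
\]
The claim follows because polynomials are dense in $X$.
\end{proof}

\section{A trace argument for the isometry \texorpdfstring{$\Omega$}{Omega}}\label{pureproof}

\subsection{Trace class perturbations of the shift}

\begin{lemma}\label{trace}
Let $\Omega=V_1SV_2$, where $V_1,V_2$ are unitary on $X$ and $V_2V_1-I$ is of trace class. If $Y\ge0$ is bounded and $\Omega Y\Omega^*\ge Y$, then $\Omega Y\Omega^*=Y$.
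\end{lemma}

\begin{proof}
After conjugating by $V_1$, we may assume that $\Omega=SV$ with $V=V_2V_1$. The operator
\[
Z=VYV^*-Y=[V-I,\,YV^*]
\]
is the commutator of a trace class operator with a bounded one. So it is of trace class, and $\tr Z=0$. By hypothesis,
\[
M:=\Omega Y\Omega^*-Y=SYS^*-Y+SZS^*\ge0 .
\]
For a bounded operator $C$, let $\tau_j(C)$ be the trace of its compression to the finite-dimensional space $z^j\C^{m\times n}$. Then $\tau_0(SCS^*)=0$ and $\tau_{j+1}(SCS^*)=\tau_j(C)$. Since $\tau_N(Y)\ge0$,
\[
\sum_{j=0}^N\tau_j(M)=-\tau_N(Y)+\sum_{j=0}^{N-1}\tau_j(Z)\le\sum_{j=0}^{N-1}\tau_j(Z).
\]
As $N\to\infty$, the right side tends to $\tr Z=0$. The nonnegative operator $M$ therefore has trace zero, and $M=0$.
\end{proof}

\subsection{A resolvent inequality}

From here on, $\Omega$ is the isometry \eqref{omega}. For $x>0$ put
\[
R=(I+xA)^{-1},\qquad \widetilde R=(I+xB)^{-1}.
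\]

\begin{lemma}\label{resolvent}
$\widetilde R-\Omega\widetilde R\Omega^*\ge xRFR$.
\end{lemma}

\begin{proof}
Since $A-B=F$, two applications of the resolvent identity give
\[
\widetilde R-R=xRFR+x^2RF\widetilde RFR\ge xRFR .
\]
It remains to show that $\Omega\widetilde R\Omega^*\le R$. As $e^{itB}$ commutes with $\widetilde R$ and $e^{itA}$ commutes with $R$, this is equivalent to $S\widetilde RS^*\le R$. That is the usual inequality between the inverse of a compression and the full inverse, and we check it by completing the square.

Let $h\in X$. For every $v\in\Dom G$ we have $\langle Rh,v\rangle+x\langle GRh,Gv\rangle=\langle h,v\rangle$, whence
\begin{align*}
0&\le\|v-Rh\|^2+x\|G(v-Rh)\|^2\\
&=\|v\|^2+x\|Gv\|^2-2\operatorname{Re}\langle h,v\rangle+\langle h,Rh\rangle .
\end{align*}
Choose $v=Sf$ with $f=\widetilde RS^*h$. By \eqref{AB},
\[
\|v\|^2+x\|Gv\|^2=\langle(I+xB)f,f\rangle=\langle h,v\rangle .
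\]
Thus $\langle h,S\widetilde RS^*h\rangle=\langle h,v\rangle\le\langle h,Rh\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{pure}}

Differentiating $e^{-isB}e^{isA}$ on $\Dom A=\Dom B$, we obtain Duhamel's formula
\[
e^{-itB}e^{itA}-I=i\int_0^te^{-isB}Fe^{isA}\,ds .
\]
Since $F$ has finite rank, the integrand is continuous in the trace norm. The left side is therefore of trace class, and Lemma~\ref{trace} applies to $\Omega$.

Take $Y=Q(I-\widetilde R)Q$, which is nonnegative because $B\ge0$. By \eqref{Q} and Lemma~\ref{resolvent},
\[
\Omega Y\Omega^*-Y=Q\bigl(\widetilde R-\Omega\widetilde R\Omega^*\bigr)Q\ge x\,QRFRQ\ge0 .
\]
Lemma~\ref{trace} forces $QRFRQ=0$, and so $L^*RQ=0$. As $x\to0$, $R$ tends strongly to $I$. Hence $L^*Q=0$, or equivalently $QL=0$. Since $U$ is the image under $L$ of the identity matrix, $QU=0$.\ \rule{0.5em}{0.5em}

\appendix

\section{Proof of Theorem \ref{formula}}\label{appendix}

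As in \cite{GG15,Sun}, we conjugate the shift by the propagator of the Lax pair. We get the Lax equation from the classical fact that a compact Toeplitz operator is zero \cite{BH}. No approximation by rational data is needed.

Let $U(t)$ be a regular solution, and let $A,B,L,F$ be the operators attached to $U(t)$. We have $\|G_U\|\le\|U\|_{L^\infty}$, and $G_U$ has finite rank when $U$ is a polynomial. Polynomials are dense in $\mathcal H^s_+$, which embeds in $L^\infty$. Therefore $A$ is compact and is $C^1$ in $t$ for the operator norm, and $\dot A$ is compact too. By \eqref{AB}, $B=S^*AS=A-F$.

Let $Tf=\PP(UU^*f)$. This is a bounded self-adjoint operator on $X$, norm continuous in $t$, with $S^*TS=T$. For a constant $c$ we have $Gc=U^*c$, so $(T-A)\Delta=0$ and, taking adjoints, $\Delta(T-A)=0$. It follows that
\begin{equation}\label{comm}
(T-A)S=SS^*(T-A)S=S(T-B).
\end{equation}

\emph{The Lax equations.} Equation \eqref{szego} reads $\dot U=-iTU$. Hence $\dot L=-iTL$ and $\dot F=i[F,T]$. By \eqref{comm} and its adjoint,
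\[
S^*[A,T]S=S^*[A,T-A]S=[B,T-B]=[B,T].
\]
The compact operator $K=\dot A-i[A,T]$ therefore satisfies
\[
S^*KS=\dot B-i[B,T]=K-(\dot F-i[F,T])=K .
\]
For $f\in X$, the sequence $S^jf$ tends weakly to zero, so $Kf=S^{*j}KS^jf\to0$. Thus $K=0$, that is,
\begin{equation}\label{lax}
\dot A=i[A,T],\qquad \dot B=i[B,T].
\end{equation}

\emph{The formula.} Let $\Phi(t)$ be the unitary solution of $\dot\Phi=-iT\Phi$, $\Phi(0)=I$. A subscript $0$ denotes the value at $t=0$. By $\dot U=-iTU$ and \eqref{lax},
\[
U=\Phi U_0,\qquad \Phi^*A\Phi=A_0,\qquad \Phi^*B\Phi=B_0 .
\]
We have $T\Delta=A\Delta$, and \eqref{comm} says that $[T,S]=AS-SB$. Hence
\[
\frac{d}{dt}\Phi^*\Delta=iA_0\Phi^*\Delta,\qquad
\frac{d}{dt}\Phi^*S\Phi=iA_0\,\Phi^*S\Phi-i\,\Phi^*S\Phi\,B_0 .
\]
Solving these linear equations gives $\Phi^*\Delta=e^{itA_0}\Delta$ and $\Phi^*S\Phi=e^{itA_0}Se^{-itB_0}$. The latter is the isometry $\Omega$ of the datum $U_0$. The $j$th Fourier coefficient of $U(t)$ is therefore
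\[
\Delta S^{*j}\Phi U_0=\Delta\Phi\,\Omega^{*j}U_0=\Delta e^{-itA_0}\Omega^{*j}U_0=w_j(t,U_0),
\]
which is \eqref{flow}.\ \rule{0.5em}{0.5em}

\end{document}
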